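\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\operatorname{e}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Gr}{\mathrm{G}}
\newcommand{\RP}[1]{\mathbb{R}\mathrm{P}^{#1}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\ev}{\mathrm{ev}}

\title{Sharp criteria for partitions of mass assignments}
\author{Claude}
\date{Autonomous unpublished manuscript}

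\begin{document}

\begin{abstract}
Blagojevi\'c \& Crabb proved that $j$ mass assignments on a Euclidean vector bundle $E$ can be equiparted by $k$ hyperplanes in some fibre whenever the $j$-th power of the top Dickson polynomial lies outside an ideal defined by the Stiefel--Whitney classes of $E$.
In this paper we show that for $j\geq2$ the power can be divided by the Vandermonde determinant, and that the undivided hypothesis already gives orthogonal hyperplanes.
We then prove converse theorems, assuming that in a single fibre the equations outnumber the parameters by at least three.
Over bases of critical dimension the new criterion is necessary as well as sufficient, apart from one parity class for $k=2$.
In a metastable range of degrees no Stiefel--Whitney criterion improves on it.
Over bases of arbitrary dimension we reduce the orthogonal problem exactly, and the general problem up to one mass assignment, to homotopy theory.
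\end{abstract}

\maketitle

%------------------------------------------------------------
\section{Introduction}
%------------------------------------------------------------

Ever since the ham-sandwich theorem, partitions of masses by hyperplanes have been studied through equivariant topology.
The problem of Gr\"unbaum \cite{Gru}, Hadwiger \cite{Had} and Ramos \cite{Ram}, abbreviated ``GHR'', asks for the least dimension $\Delta(j,k)$ in which any $j$ masses can be cut into $2^k$ equal parts by $k$ affine hyperplanes.
For $j=2^t+r$ with $0\leq r<2^t$, the work of Avis \cite{Avis}, Ramos \cite{Ram} and Mani-Levitska, Vre\'cica \& \v{Z}ivaljevi\'c \cite{MVZ} gives
\begin{equation}\label{eq:classical}
\tfrac{2^k-1}{k}\,j\ \leq\ \Delta(j,k)\ \leq\ 2^{t+k-1}+r .
\end{equation}
Ramos conjectured that the lower bound, rounded up, is always attained.
This holds in several cases \cite{BFHZ16}, but Sober\'on \cite{Sob} and Frick \cite{Fri} recently found counterexamples.

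We consider the parametrised problem, in which the masses vary over the fibres of a vector bundle and the fibre is chosen together with the hyperplanes.
It was studied for tautological bundles in \cite{Sch,AFS,BCCD}, and for arbitrary bundles by Blagojevi\'c \& Crabb \cite{BC}.

\subsection{What is the GHR problem on a vector bundle?}
We work in the spherical setting of \cite[Sec.\,1.3]{BC}.
Throughout, $j\geq1$ and $2\leq k\leq n$ are integers, and $E$ is an $n$-dimensional Euclidean vector bundle over a compact connected ENR $B$.
Each fibre of the sphere bundle $S(E)$ carries its invariant probability measure.
A collection of $j$ mass assignments is represented by a continuous map $\varphi=(\varphi_1,\dots,\varphi_j)\colon S(E)\to\R^j$.

Unit vectors $v_1,\dots,v_k\in E_b$ determine $2^k$ {\em orthants}
\[
\{x\in S(E_b) : \pm\langle x,v_1\rangle>0,\ \dots,\ \pm\langle x,v_k\rangle>0\},
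\]
some of which may be empty.
The vectors {\em equipart} $\varphi$ if $\varphi$ has the same integral over all $2^k$ orthants.
This is the notion that the proofs in \cite{BC} establish.

Let $\Delta_S(E)$ be the set of pairs $(j,k)$ for which every $\varphi$ is equiparted in some fibre.
We write $\Delta_S^\perp(E)$ if the vectors are required to be orthonormal, and $\Delta_+(E)$ if only strictly positive functions $\varphi_i$ are considered.
Thus $\Delta_S^\perp(E)\subseteq\Delta_S(E)\subseteq\Delta_+(E)$, and the problem is to describe these sets.

\subsection{What is known?}
Cohomology has coefficients in $\F_2$ unless others are indicated.
In the ring $H^*(B)[x_1,\dots,x_k]$ consider
\[
\II_k(E):=\Big(\sum_{s=0}^n w_{n-s}(E)\,x_r^s : 1\leq r\leq k\Big),
\qquad
e_k:=\prod_{\emptyset\neq I\subseteq[k]}\ \sum_{r\in I}x_r ,
\]
where $[k]=\{1,\dots,k\}$.
The main result of \cite{BC} is the following.

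\begin{theorem}[{\cite[Thm.\,2.1]{BC}}]\label{th:BC}
If $e_k^j\notin\II_k(E)$, then $(j,k)\in\Delta_S(E)$.
\end{theorem}

For orthogonal hyperplanes, \cite[Thm.\,2.15]{BC} requires $e_k^j$ to avoid a larger ideal.
Both results use only the changes of sign of the vectors $v_r$.
Over a point, permutations of the hyperplanes have been used as well, for instance in \cite{BK,BFHZ16}.
The closest work is that of Musin \cite{Mus}.
He computed a Gysin image for the group of signed permutations by localisation, and deduced that the upper bound in \eqref{eq:classical} also holds for orthogonal hyperplanes.
We know of no published converse to Theorem \ref{th:BC} for $k\geq 2$.

%------------------------------------------------------------
\section{Statements of the main results}
%------------------------------------------------------------

Theorem \ref{th:BC} suggests three questions.
\begin{itemize}
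\item[--] Can its hypothesis be weakened for every vector bundle?
\item[--] How much can Stiefel--Whitney classes detect?
\item[--] If the topological obstruction vanishes, are there functions without an equipartition?
\end{itemize}

Our answer to the first question involves the Vandermonde determinant
\[
\delta_k:=\prod_{1\leq r<s\leq k}(x_r+x_s),
\]
which divides $e_k$ in $\F_2[x_1,\dots,x_k]$.
The proof is in Section \ref{sec:main}.

\begin{theorem}\label{th:main}
Let $E$ be a Euclidean vector bundle over a compact connected ENR.
\begin{enumerate}
\item If $e_k^j\notin\II_k(E)$, then $(j,k)\in\Delta_S^\perp(E)$.
\item If $j\geq2$ and $e_k^j/\delta_k\notin\II_k(E)$, then $(j,k)\in\Delta_S(E)$.
\end{enumerate}
\end{theorem}

Part (1) contains both Theorem \ref{th:BC} and the orthogonal criterion of \cite{BC}.
It is the bundle form of Musin's theorem, and follows quickly from his identity.
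Part (2) is the new criterion.
It also needs control of degenerate arrangements, including those in fibres where all the functions have integral zero.

For a fixed bundle, part (2) gains at most one function over Theorem \ref{th:BC}.
The gain in dimension can nevertheless be large.
Let $E_\ell^d$ be the tautological bundle over the Grassmann manifold $\Gr_\ell(\R^d)$.
For $2^t$ functions on $E_\ell^d$, Theorem \ref{th:BC} requires $d\geq 2^{t+k-1}+1$.

\begin{corollary}\label{cor:taut}
Let $t\geq1$ and $k\leq\ell\leq d$.
If $d\geq 2^{t+k-2}+2^{t-1}+1$, then $(2^t,k)\in\Delta_S(E_\ell^d)$.
In particular, $\Delta(2^t,k)\leq 2^{t+k-2}+2^{t-1}$.
\end{corollary}

The last inequality is known for $k=2$, and for $k=3$ with $t\leq2$ \cite{BFHZ16}.
For $k=3,4$ it was stated by Ramos \cite{Ram}, with a proof that \cite{BFHZ18} found to be incomplete.

\medskip
We turn to the converse.
An index $\eps$ will distinguish the orthogonal problem ($\eps=0$) from the general one ($\eps=1$).
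Set
\begin{align*}
c_\eps&:=(2^k-1)j-k(n-1)+(1-\eps)\tbinom k2,\\
m_\eps&:=\min\big\{c_\eps,\ 2^{k-1}j-n+k-\eps(k-1)\big\}.
\end{align*}
The number $c_\eps$ is the excess of equations over parameters in one fibre, so it is the critical dimension for the base.
The next three results are proved in Section \ref{sec:sharp}.

\begin{theorem}\label{th:critical}
Let $j\geq2$ and $c_1\geq3$, and let $B$ be a finite CW complex with $\dim B\leq c_1$.
If $k=2$, assume that $j$ is even or $n$ is odd.
Then
\[
(j,k)\in\Delta_S(E)\quad\Longleftrightarrow\quad (j,k)\in\Delta_+(E)\quad\Longleftrightarrow\quad e_k^j/\delta_k\notin\II_k(E).
\]
\end{theorem}

Theorem \ref{th:BC} never applies in this range, whereas the new criterion does.

\begin{corollary}\label{cor:least}
Let $j\geq2$, $n\leq j+k$ and $c_1\geq3$.
The least dimension of a finite CW complex carrying an $n$-dimensional bundle $E$ with $(j,k)\in\Delta_S(E)$ is exactly
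$c_1=(2^k-1)j-k(n-1)$.
In contrast, $e_k^j\in\II_k(E)$ whenever $\dim B<c_1+\binom k2$.
\end{corollary}

The criterion remains the best of its kind beyond the critical dimension.

\begin{theorem}\label{th:optimal}
Let $j\geq2$, and let $P\in\F_2[w_1,\dots,w_n]$ be homogeneous.
Assume that $P(E)\neq0$ implies $(j,k)\in\Delta_S(E)$ for every $n$-dimensional bundle $E$ over a compact connected ENR.
Assume also that either $n=k$, or $c_1\geq3$ and $\deg P\leq c_1+m_1-2$.

\smallskip\noindent
Then $P(E)\neq0$ implies $e_k^j/\delta_k\notin\II_k(E)$.
\end{theorem}

Stiefel--Whitney classes do not determine $\Delta_S(E)$ in general, see Example \ref{ex:complex}.
A complete answer therefore has to be given in terms of homotopy theory.

Let $V_r(E)$ be the bundle of orthonormal $r$-frames, let $\Gamma=(\Z/2)^k\rtimes\mathfrak S_k$ be the group of signed permutations, and put $\bar Y:=V_k(E)/\Gamma$.
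Let $U$ be the representation of $\Gamma$ with a basis indexed by the non-empty sets $I\subseteq[k]$.
Permutations act on the index sets, and the $r$-th sign change negates the basis vectors with $r\in I$.
Equivalently, $U$ is the space of functions on the set of orthants modulo constants.
Let $N\subseteq U$ be spanned by the basis vectors with $|I|=2$.
Using the same letters for the associated vector bundles over $\bar Y$, we set
\[
W_0:=U^{\oplus j},\qquad W_1:=(U/N)\oplus U^{\oplus(j-1)}.
\]
The fibres of $\bar Y\to B$ have dimension $f:=k(n-k)+\binom k2$, and $W_\eps$ has rank $c_\eps+f$.

\begin{theorem}\label{th:meta}
Let $j>\eps$ and $c_\eps\geq3$, and let $B$ be a finite CW complex with $\dim B\leq c_\eps+m_\eps-3$.
\begin{enumerate}
\item For $\eps=0$: $(j,k)\in\Delta_S^\perp(E)$ if and only if every section of $W_0$ has a zero.
\item For $\eps=1$: $(j,k)\in\Delta_+(E)$ if and only if every section of $W_1$ has a zero.
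\end{enumerate}
\end{theorem}

The bound on $\dim B$ can be removed if we record that each equation involves only some of the hyperplanes.
A {\em $j$-system} on $E$ is a sequence of continuous maps $g_r\colon V_r(E)\to\R^j$, $1\leq r\leq k$, which are symmetric in the $r$ vectors and odd in each of them.
A {\em zero} of the system is a frame in $V_k(E)$ all of whose non-empty subframes are zeros of the corresponding maps $g_r$.

\begin{theorem}\label{th:all}
Let $c_0\geq3$, and let $B$ be any compact connected ENR.
Then $(j,k)\in\Delta_S^\perp(E)$ if and only if every $j$-system on $E$ has a zero.

\smallskip\noindent
Consequently, $(j,k)\in\Delta_S(E)$ if every $j$-system has a zero, and $(j+1,k)\notin\Delta_S(E)$ otherwise.
\end{theorem}

Theorems \ref{th:meta} and \ref{th:all} are proved in Section \ref{sec:converse}.
The cases left open are listed in Section \ref{sec:remarks}.

%------------------------------------------------------------
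\section{From equipartitions to sections of vector bundles:\\ The CS\,/\,TM schemes}
%------------------------------------------------------------

In this section we relate both partition problems to the bundles $W_\eps$ by configuration space\,/\,test map schemes.
The mod $2$ Euler class is denoted by $\e$.

\subsection{The test maps}
For unit vectors $v=(v_1,\dots,v_k)$ in $E_b$ and $I\subseteq[k]$ put
\[
F_I(\varphi;v):=\int_{S(E_b)}\varphi(x)\prod_{r\in I}\sgn\langle x,v_r\rangle\,dx,
\qquad
\bar\varphi(b):=\int_{S(E_b)}\varphi .
\]
The $F_I$ are continuous, and they are the Fourier coefficients of the $2^k$ orthant integrals.
Hence $v$ equiparts $\varphi$ exactly when $F_I(\varphi;v)=0$ for all $I\neq\emptyset$.
The map $v\mapsto(F_I(\varphi;v))_{I\neq\emptyset}\in U^{\oplus j}$ is $\Gamma$-equivariant.
On orthonormal frames it defines a section $\sigma^0_\varphi$ of $W_0$, whose image in $W_1$ we call $\sigma^1_\varphi$.

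Write the Gram matrix of $v$ as $1+C$.
We use two facts.
\begin{itemize}
\item[(F1)] If $v$ is linearly dependent, then one of its orthants is empty. So it can equipart $\varphi$ only if $\bar\varphi(b)=0$.
\item[(F2)] For the constant function, $F_{\{r,s\}}(1;v)=\frac2\pi\arcsin C_{rs}$, and $F_I(1;v)=O(|C|^2)$ if $|I|\neq0,2$.
\end{itemize}
The first formula in (F2) is a computation in the plane.
For the second, $F_I(1;v)$ is the expected product of signs of a Gaussian vector with covariance $1+C$, so it is smooth in $C$ near $0$.
Its behaviour under sign changes excludes constant and linear terms.
In particular, the constant function is equiparted precisely by the orthonormal frames.

Let $M$ be the quotient by $\Gamma$ of the space of linearly independent $k$-tuples of unit vectors in the fibres of $E$.
Let $\mathcal C$ be the bounded open convex set of symmetric matrices $C$ with zero diagonal and $1+C$ positive definite.
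The polar decomposition $v=u(1+C)^{1/2}$, with $u$ orthonormal, gives
\[
M\cong V_k(E)\times_\Gamma\mathcal C\ \subseteq\ N .
\]
So $M$ is an open disc bundle around the zero section $\bar Y$ of $N$.
Every compact subset of $M$ lies in the interior of a closed disc bundle $K=V_k(E)\times_\Gamma\lambda\overline{\mathcal C}$ with $0<\lambda<1$.
The test map of $\varphi$ is a section $\sigma_\varphi$ of the pullback of $U^{\oplus j}$ to $M$.

\subsection{From sections to equipartitions}

\begin{theorem}\label{th:CSTM}
The following statements hold.
\begin{enumerate}
\item If every section of $W_0$ has a zero, then $(j,k)\in\Delta_S^\perp(E)$.
\item If $\e(W_1)\neq0$, then $(j,k)\in\Delta_S(E)$.
\item If $B$ is a finite CW complex with $\dim B\leq 2c_1-3$ and every section of $W_1$ has a zero, then $(j,k)\in\Delta_+(E)$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf (1)} The zeros of $\sigma_\varphi^0$ are the orthogonal equipartitions of $\varphi$.

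\medskip\noindent
{\bf (2)}
For a section $\sigma$ over $M$ whose zeros lie in a closed set $Z$, let $\e(\sigma)\in H^*(M,M-Z)$ be the pullback of the Thom class.
It is multiplicative in direct sums, and invariant under homotopies whose zeros stay in $Z$.

Assume that $\varphi$ has no equipartition. We show that $\e(W_1)=0$.
Let $A\subseteq B$ be the compact set of points $b$ for which some hyperplane of $E_b$ bisects all the $\varphi_i$.
Let $B'$ be the open set on which $\bar\varphi\neq0$.
Then $A\subseteq B'$, because over a point of $A-B'$ all the $F_I$ would vanish on $k$ copies of the bisecting hyperplane.

Split $\varphi$ into its odd and even parts under $x\mapsto -x$, and set
\[
\varphi^t:=\varphi^{\od}+(1-t)\varphi^{\ev}+t\bar\varphi,\qquad 0\leq t\leq1.
\]
Neither the total integral nor the $F_I$ with $|I|$ odd depend on $t$.
So every equipartition of any $\varphi^t$ lies over $A$, and is linearly independent by (F1).
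By compactness, all these equipartitions lie in one disc bundle $K$.
Since $\sigma_{\varphi^0}$ has no zero, the section $\sigma:=\sigma_{\varphi^1}$ satisfies
\begin{equation}\label{eq:vanish}
\e(\sigma)=0\in H^*(M,M-K).
\end{equation}

We now compute this class in a second way.
Split $U=U_{\od}\oplus U_{\ev}$ and $\sigma=(\sigma_{\od},\sigma_{\ev})$ by the parity of $|I|$.
The zeros of $\sigma_{\od}$ lie over $A$, so it has a class $\eta\in H^*(M,M-M|_A)$ that maps to $\e(U_{\od}^{\oplus j})$ in $H^*(M)$.
The other component is $\sigma_{\ev}=\big(F_I(1;v)\big)_{|I|\text{ even}}\otimes\bar\varphi$.

Over $B'$ write $U_{\ev}\otimes\R^j=(N\otimes\R\bar\varphi)\oplus W'$.
By (F2), the linear homotopy from $\sigma_{\ev}$ to $(C\otimes\bar\varphi,0)$ has no zeros off $\bar Y$.
Hence, over $B'$, we have $\e(\sigma_{\ev})=\tau\cdot\e(W')$, where $\tau\in H^*(M,M-\bar Y)$ is the Thom class of $N$.
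The bundle $W'':=(U_{\ev}/N)\oplus U_{\ev}^{\oplus(j-1)}$ is defined over all of $B$, and $W'\oplus N\cong W''\oplus N$ over $B'$.
Therefore $\e(W')$ is the restriction of $\e(W'')$.

The zeros of $\sigma$ lie in $\bar Y|_A$, which is a closed subset of the open set $M|_{B'}$.
By excision,
\[
\e(\sigma)=\eta\cdot\tau\cdot\e(W'')\in H^*(M,M-\bar Y|_A).
\]
Since $W_1=U_{\od}^{\oplus j}\oplus W''$, the image of this class in $H^*(M,M-\bar Y)\cong H^*(M,M-K)$ is $\tau\cdot\e(W_1)$.
Now \eqref{eq:vanish} and the Thom isomorphism give $\e(W_1)=0$.

\medskip\noindent
{\bf (3)}
Assume that $\varphi$ is positive and has no equipartition.
Deform it linearly to $(1,0,\dots,0)$.
The first function stays positive, so by (F1) all zeros of the test maps stay in the interior of some $K$.
By (F2) we can continue linearly to the section $(C,0)$ of $N\oplus W_1$, with zeros only on $\bar Y$.
As $\sigma_\varphi$ has no zero on $K$, the inclusion of sphere bundles $S(N)\subseteq S(N\oplus W_1)$ extends fibrewise over the disc bundle of $N$.

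For $y\in\bar Y$ let $\Omega_y$ be the space of such extensions over $y$.
We have found a section of the bundle $\Omega\to\bar Y$.
Let $w=c_1+f$ be the rank of $W_1$.
The map
\[
S(W_1)_y\longrightarrow\Omega_y,\qquad z\longmapsto\big(C\mapsto(C,\sqrt{1-|C|^2}\,z)\big),
\]
is, up to homotopy equivalence, the iterated suspension map of $S^{w-1}$.
By Freudenthal's theorem it is $(2w-3)$-connected.
The space $\bar Y$ has the homotopy type of a complex of dimension at most $2c_1-3+f\leq 2w-3$.
So the section lifts, up to homotopy, to $S(W_1)$.
\end{proof}

\subsection{From sections to counterexamples}
The next lemma is modelled on Sober\'on's perturbation of a Gaussian measure \cite{Sob}.

\begin{lemma}\label{lem:perturb}
If $\sigma^1_\psi$ has no zero for some continuous $\psi\colon S(E)\to\R^j$, then $(j,k)\notin\Delta_+(E)$.
\end{lemma}

\begin{proof}
For small $\lambda>0$ the functions $\varphi_1=1+\lambda\psi_1$ and $\varphi_i=\varphi_1+\lambda\psi_i$, $i\geq2$, are positive.
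If $v$ equiparts them, then for all $I\neq\emptyset$
\[
F_I(1;v)=-\lambda F_I(\psi_1;v)\qquad\text{and}\qquad F_I(\psi_i;v)=0\quad(i\geq2).
\]
By (F2), the equations with $|I|=2$ give $C=O(\lambda)$.
The others then give $F_I(\psi_1;v)=O(\lambda)$ for $|I|\neq2$.
If equipartitions existed for a sequence $\lambda\to0$, a subsequence would therefore converge to an orthonormal frame at which $\sigma^1_\psi$ vanishes.
\end{proof}

%------------------------------------------------------------
\section{Proofs of Theorem \ref{th:main} and Corollary \ref{cor:taut}}\label{sec:main}
%------------------------------------------------------------

Let $X=\PP(E)\times_B\dots\times_B\PP(E)$, with $k$ factors.
By \cite[Claim 4.2]{BC},
\[
H^*(X)\cong H^*(B)[x_1,\dots,x_k]/\II_k(E),
\]
where $x_r$ is the Euler class of the $r$-th Hopf line bundle.
Let $Y\subseteq X$ consist of the tuples of orthogonal lines, and let $G$ be the Grassmann bundle of $k$-planes in $E$.
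There are projections
\[
Y\xrightarrow{\ \omega\ }\bar Y\xrightarrow{\ \pi\ }G ,
\]
and $\pi\omega$ is the bundle of complete flags in the $k$-planes.

We denote integration along the fibres by $\pi_!$ or by an integral sign.
Call a class in $H^*(\bar Y)$ {\em universal} if it is pulled back from $B\Gamma\times B\OO(n-k)$, which is the space $\bar Y$ of the universal bundle.

The following identity is essentially Musin's \cite[Prop.\,2.2]{Mus}.
We give a proof, by his method, because we need the extra factor $\alpha$.

\begin{lemma}\label{lem:gysin}
If $j>\eps$ and $\alpha\in H^*(\bar Y)$ is universal, then in $H^*(Y)$
\[
(\pi\omega)^*\pi_!\big(\alpha\cdot\e(W_\eps)\big)=\omega^*\alpha\cdot e_k^j/\delta_k^{1+\eps}.
\]
\end{lemma}

\begin{proof}
By naturality and the K\"unneth formula we may replace $\omega$ and $\pi$ by the maps $BT\to B\Gamma\to B\OO(k)$, where $T=(\Z/2)^k$.
The left-hand side becomes the $T$-equivariant integral of $\beta=\alpha\cdot\e(W_\eps)$ over $\OO(k)/\Gamma$.

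At any fixed point of $T$, the tangent representation is the Lie algebra of $\OO(k)$.
It has no invariant vector, and its Euler class is $\delta_k$.
So the fixed points $y$ are isolated, and the localisation formula \cite[Sec.\,5.3]{AP} expresses the integral as $\sum_y\beta|_y/\delta_k$ in the field $\F_2(x_1,\dots,x_k)$.

A fixed point is a $T$-invariant unordered set of $k$ orthogonal lines in $\R^k$.
For the coordinate lines, $\beta|_y=\omega^*\alpha\cdot e_k^j/\delta_k^\eps$.
For any other $y$, some coordinate reflection does not preserve all the lines.
Being a reflection, it interchanges two of them and fixes the rest pointwise, so it preserves an orthant of $y$.
The group $T$ has order $2^k$, and hence cannot be transitive on the $2^k$ orthants.
Thus $U_y$ has a non-zero invariant vector.
Since $j>\eps$, the bundle $W_\eps$ contains a copy of $U$, and $\beta|_y=0$.
\end{proof}

The subspace $Y$ is the fibrewise transverse zero set of the section $(C_{rs})_{r<s}$ of $N$ over $X$.
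So the Gysin map of the inclusion satisfies
\begin{equation}\label{eq:incl}
H^*(Y)\longrightarrow H^*(X),\qquad \beta|_Y\longmapsto\delta_k\,\beta\qquad(\beta\in H^*(X)).
\end{equation}

\subsection{Proof of Theorem \ref{th:main}}
Let $j>\eps$ and suppose that $\e(W_\eps)=0$.
By Lemma \ref{lem:gysin}, the class $e_k^j/\delta_k^{1+\eps}$ vanishes on $Y$.
By \eqref{eq:incl}, the class $e_k^j/\delta_k^\eps$ then vanishes on $X$, that is, it belongs to $\II_k(E)$.
So the hypothesis of part (1) implies $\e(W_0)\neq0$, and that of part (2) implies $\e(W_1)\neq0$.
Theorem \ref{th:CSTM} completes the proof. \qed

\medskip
We record a formula for Section \ref{sec:sharp}.
The monomial $x^\rho:=x_1^{k-1}x_2^{k-2}\cdots x_{k-1}$ is the top class of the flag manifold, so $(\pi\omega)_!x^\rho=1$.
By the Leray--Hirsch theorem, $\omega^*\alpha$ is the restriction of a class $\tilde\alpha\in H^*(X)$.
For $j\geq2$ and universal $\alpha$, Lemma \ref{lem:gysin} and \eqref{eq:incl} give
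\begin{equation}\label{eq:integral}
\int_{\bar Y/B}\alpha\cdot\e(W_1)=\int_{Y/B}x^\rho\,\omega^*\alpha\cdot e_k^j/\delta_k^2=\int_{X/B}x^\rho\,\tilde\alpha\cdot e_k^j/\delta_k .
\end{equation}
All these integrals vanish if $e_k^j/\delta_k\in\II_k(E)$.

\subsection{Proof of Corollary \ref{cor:taut}}
Put $a=2^{t+k-2}+2^{t-1}$.
By \cite[Claim 5.2 and Sec.\,5.3]{BC}, the intersection of $\II_k(E_\ell^d)$ with $\F_2[x_1,\dots,x_k]$ is $(x_1^d,\dots,x_k^d)$.
So we need a monomial of $e_k^{2^t}/\delta_k$ with all exponents at most $a$.

We have $e_k=e_{k-1}\cdot Q(x_k)$, where $Q$ is the monic polynomial whose roots are the linear forms in $x_1,\dots,x_{k-1}$.
It is additive of degree $2^{k-1}$.
Hence $Q(x_k)^{2^t}$ is $x_k^{2^{t+k-1}}$ plus terms of degree at most $2^{t+k-2}$ in $x_k$.
Furthermore,
\[
\frac{\delta_{k-1}}{\delta_k}=\prod_{r<k}\frac1{x_k+x_r}=\sum_{i\geq0}h_i\,x_k^{-i-k+1},
\]
where $h_i$ is the complete symmetric polynomial in $x_1,\dots,x_{k-1}$.
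The coefficient of $x_k^a$ in $e_k^{2^t}/\delta_k$ is therefore
\[
e_{k-1}^{2^t}\,h_q/\delta_{k-1},\qquad q:=2^{t+k-2}-2^{t-1}-k+1\geq0 .
\]
It suffices to show that its multiple $e_{k-1}^{2^t}h_q$ is not in $(x_1^{a+1},\dots,x_{k-1}^{a+1})$.

Write $A_\nu=\det(x_s^{\nu_r})_{r,s<k}$.
Moore's determinant formula gives $e_{k-1}^{2^t}=A_\lambda$ with $\lambda_r=2^{t+k-1-r}$.
By Pieri's rule \cite[I.(5.16)]{Mac}, $A_\lambda h_q$ is the sum of the $A_\nu$ with
\[
\nu_1\geq\lambda_1>\nu_2\geq\lambda_2>\dots>\nu_{k-1}\geq\lambda_{k-1},\qquad|\nu|=|\lambda|+q .
\]
Different $A_\nu$ have no monomial in common.
Subject to these inequalities and $\nu_1\leq a$, the difference $|\nu|-|\lambda|$ takes every value from $0$ to
\[
(a-\lambda_1)+(\lambda_1-\lambda_{k-1})-(k-2)=q+1 .
\]
So some $\nu$ in the sum has $\nu_1\leq a$, as required.

For the last assertion take $\ell=d=a+1$.
Transfer the masses from $\R^a$ to $S^a$ by central projection, and approximate them weakly by continuous densities.
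Great spheres have measure zero, so a limit of equipartitions of these densities equiparts the masses.
None of its hyperplanes is at infinity, because each of them bisects. \qed

%------------------------------------------------------------
\section{Proofs of Theorems \ref{th:meta} and \ref{th:all}}\label{sec:converse}
%------------------------------------------------------------

Test maps of functions are very special sections of $W_\eps$.
We show that the space of those without zeros nevertheless has the expected homotopy type in a range of dimensions.
The method is Vassiliev's simplicial resolution of a discriminant \cite{Vas}, truncated as in \cite{Mos}.
We use standard facts on semialgebraic sets \cite{BCR} and on cohomology with compact supports \cite{Bre}.

Fix $\eps$ with $j>\eps$ and $c_\eps\geq3$, and put $\bar Y_0=V_k(\R^n)/\Gamma$.
A section of $W_\eps$ over $\bar Y_0$ is {\em polynomial} if the corresponding equivariant map on $V_k(\R^n)$ is polynomial.
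For a finite-dimensional vector space $\FF$ of polynomial sections, let $\Sigma(\FF)\subseteq\FF$ be the closed semialgebraic set of those with a zero, and put $\FF^\circ:=\FF-\Sigma(\FF)$.

\subsection{Polynomial test maps}
For an orthonormal frame $u=(u_1,\dots,u_r)$ in $\R^n$ put $s_u(x)=\prod_i\sgn\langle x,u_i\rangle$.
Two frames are {\em equivalent} if they determine the same set of lines.

If $\varphi$ is a polynomial, then $\int_{S^{n-1}}\varphi\, s_u$ is a polynomial in $u$.
To see this, write $x=\sum a_iu_i+x'$ with $x'\perp u$, and note that the moments of $x'$ are polynomials in the entries of the projection onto $u^\perp$.
So the sections $\sigma_\varphi^\eps$, with all $\varphi_i$ polynomials of degree at most $a$, form an $\OO(n)$-invariant space $\FF_a$ of polynomial sections.

\begin{lemma}\label{lem:indep}
For every $q$ there is an $a$ with the following property.
For any $q$ or fewer pairwise inequivalent orthonormal frames $u$, of any lengths, the functionals $\varphi\mapsto\int\varphi\,s_u$ are linearly independent on the polynomials of degree at most $a$.
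\end{lemma}

\begin{proof}
We first show, by induction on $n$, that the functions $s_u$ of inequivalent frames are linearly independent modulo null sets.
The empty frame is included, and the case $n=1$ is clear.
Suppose that $\sum\lambda_us_u=0$, and let $z$ be a vector occurring in one of the frames.
We may choose signs so that $-z$ does not occur.
The jump of the sum across $z^\perp$ at a generic point is $2\sum_{u\ni z}\lambda_us_{u-\{z\}}$.
The frames $u-\{z\}$ are inequivalent orthonormal frames in $z^\perp$, so $\lambda_u=0$ for all $u\ni z$.
Thus the coefficients of all non-empty frames vanish, and then so does the remaining one.

Now fix the lengths of the frames.
The tuples of frames whose functionals are dependent in degree at most $a$ form an algebraic subset of a product of Stiefel manifolds.
These subsets decrease with $a$, and hence stabilise.
Polynomials are dense in $L^2(S^{n-1})$, so the limit contains no tuple of inequivalent frames.
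\end{proof}

\subsection{Sections with many zeros}

\begin{lemma}\label{lem:count}
We have $m_\eps\geq3$.
Moreover, there are integers $\kappa(p)$, $p\geq0$, with
\[
\kappa(0)=c_\eps,\qquad\kappa(1)=c_\eps+m_\eps,\qquad\kappa(p)-p\longrightarrow\infty,
\]
and the following property.
If $a$ is large in terms of $p$, and $\FF\supseteq\FF_a$, then the set of tuples $(\sigma,y_0,\dots,y_p)$, where $y_0,\dots,y_p$ are distinct zeros of $\sigma\in\FF$, has dimension at most $\dim\FF-\kappa(p)$.
\end{lemma}

\begin{proof}
Regard each $y_i$ as a set of $k$ lines, and let $\ell_i$ be the number of those that do not occur in $y_0,\dots,y_{i-1}$.
Given the earlier points, $y_i$ depends on at most $\ell_i(n-k)+\binom{\ell_i}2$ parameters.

By Lemma \ref{lem:indep}, inequivalent subframes impose independent conditions on $\FF_a$, and hence on $\FF$.
The number of conditions is $j-\eps$ for a subframe of length $2$, and $j$ for any other non-empty subframe.
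Every subframe of $y_i$ that contains a new line is new.
So at step $i$ the new conditions outnumber the new parameters by at least $\gamma(\ell_i)$, where
\[
\gamma(\ell):=(2^k-2^{k-\ell})j-\eps\Big(\tbinom k2-\tbinom{k-\ell}2\Big)-\ell(n-k)-\tbinom\ell2 .
\]
If $\ell_i=0$, the excess is at least $1$, since the whole frame $y_i$ is new.

The function $\gamma$ is concave, and $\gamma(k)=c_\eps$.
Its minimum on $\{1,\dots,k\}$ is thus $\min\{\gamma(1),\gamma(k)\}=m_\eps$.
Furthermore,
\[
k\gamma(1)=c_\eps+\big((k-2)2^{k-1}+1\big)j+(1-\eps)\tbinom k2>2k,
\]
because $c_\eps\geq3$ and $j>\eps$.
Hence $m_\eps\geq3$.

We always have $\ell_0=k$, and $\ell_1\geq1$ if $p\geq1$.
This gives the values $\kappa(0)$ and $\kappa(1)$.
In general, $p+1$ distinct sets of $k$ lines involve at least $(p+1)^{1/k}$ lines.
So at least $(p+1)^{1/k}/k$ steps have $\ell_i>0$, and each of them contributes at least $3$.
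The total excess is therefore at least $p+1+2(p+1)^{1/k}/k$.
\end{proof}

\subsection{A comparison lemma}

\begin{lemma}\label{lem:compare}
Let $p\geq1$, let $a$ be large in terms of $p$, and let $\FF\supseteq\FF_a$.
Assume that, on any set of at most $p$ points of $\bar Y_0$, every section in $\FF$ agrees with a section in $\FF_a$.
Then the pair $(\FF^\circ,\FF_a^\circ)$ is $(\kappa(p)-p-2)$-connected.
\end{lemma}

\begin{proof}
Both discriminants have codimension at least $\kappa(0)\geq3$, so their complements are simply connected.
By the Hurewicz theorem it is enough to prove the statement in integral homology.

Join $\FF_a$ to $\FF$ by a chain of subspaces, each a hyperplane in the next, and consider one step $\FF'\subset\FF''$.
Let $\HH\subset\FF''$ be either of the closed half-spaces bounded by $\FF'$.
Put
\[
\Sigma=\Sigma(\FF'')\cap\HH,\qquad\nu=\dim\FF'',\qquad\kappa=\kappa(p).
\]
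Then $\HH-\Sigma$ is an oriented $\nu$-manifold with boundary $\FF'^\circ$.
By excision it suffices to show that $H_q(\HH-\Sigma,\FF'^\circ;\Z)=0$ for $q\leq\kappa-p-2$.
A closed half-space has trivial cohomology with compact supports, so Lefschetz duality gives
\[
H_q(\HH-\Sigma,\FF'^\circ;\Z)\cong H_c^{\nu-q}(\HH-\Sigma;\Z)\cong H_c^{\nu-q-1}(\Sigma;\Z).
\]
It remains to prove that
\begin{equation}\label{eq:top}
H^i_c(\Sigma;\Z)=0\qquad\text{for }i>\nu-\kappa+p .
\end{equation}

Embed $\bar Y_0$ in a Euclidean space by invariant polynomials so that any $2p$ distinct points are affinely independent.
This can be done by following any such embedding with a Veronese map.
Let $S_p$ be the compact union of the simplices spanned by at most $p$ points of $\bar Y_0$.
Every $z\in S_p$ lies in the interior of a unique such simplex, whose vertex set we call $\operatorname{supp}z$.
Define
\[
R:=\{(\sigma,z)\in\HH\times S_p : \sigma\text{ vanishes on }\operatorname{supp}z\}.
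\]
This is a closed semialgebraic set, and the projection $R\to\Sigma$ is proper and surjective.

By hypothesis, for every $z$ some section in $\FF''-\FF'$ vanishes on $\operatorname{supp}z$.
So every fibre of the other projection $R\to S_p$ is a closed half-space of a vector space.
The Leray spectral sequence with compact supports gives $H^*_c(R;\Z)=0$.

Let $Z\subseteq\Sigma$ be the closure of the set of sections with more than $p$ zeros, and let $\tilde Z\subseteq R$ be its preimage.
By Lemma \ref{lem:count},
\begin{equation}\label{eq:bad}
\dim Z\leq\nu-\kappa,\qquad\dim\tilde Z\leq\nu-\kappa+p-1 .
\end{equation}
Indeed, if $\sigma$ has more than $p$ zeros, then $\operatorname{supp}z$ extends to $p+1$ distinct zeros, and $z$ has at most $p-1$ further parameters.
Over the remaining points of $Z$ the fibre is a simplex of dimension at most $p-1$.

The fibres of $R$ over $\Sigma-Z$ are simplices.
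By the Vietoris--Begle theorem and the vanishing of $H^*_c(R;\Z)$,
\[
H_c^i(\Sigma-Z;\Z)\cong H^i_c(R-\tilde Z;\Z)\cong H_c^{i-1}(\tilde Z;\Z).
\]
For $i>\nu-\kappa+p$ this group and $H^i_c(Z;\Z)$ both vanish, by \eqref{eq:bad}.
The exact sequence of the pair $(\Sigma,Z)$ gives \eqref{eq:top}.
\end{proof}

\subsection{Proof of Theorem \ref{th:meta}}
The ``if'' statements follow from Theorem \ref{th:CSTM}, because $m_1\leq c_1$.

Conversely, assume that $W_\eps$ has a section without zeros.
Choose $a$ as in Lemma \ref{lem:compare} for $p=1$.
In each fibre the section can be approximated uniformly by a polynomial one, by the Stone--Weierstrass theorem and averaging over $\Gamma$.
Using local trivialisations and a finite partition of unity on $B$, we obtain a section without zeros that is fibrewise polynomial of bounded degree.

Let $\FF$ be the space of all polynomial sections up to a degree large enough to include these and $\FF_a$.
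We now have a section of the bundle over $B$ associated with the $\OO(n)$-space $\FF^\circ$.
Evaluation at any point maps $\FF_a$ onto the fibre of $W_\eps$, so Lemma \ref{lem:compare} applies.
The pair $(\FF^\circ,\FF_a^\circ)$ is therefore $(c_\eps+m_\eps-3)$-connected.
By the bound on $\dim B$, our section can be deformed into the subbundle with fibre $\FF_a^\circ$.

The linear surjection from $j$-tuples of polynomials onto $\FF_a$ has an $\OO(n)$-equivariant right inverse.
Applying it, we get a continuous $\psi\colon S(E)\to\R^j$ such that $\sigma^\eps_\psi$ has no zero.
For $\eps=0$ this means that $(j,k)\notin\Delta_S^\perp(E)$.
For $\eps=1$ we apply Lemma \ref{lem:perturb}. \qed

\subsection{Proof of Theorem \ref{th:all}}
A $j$-system defines a section of $W_0$ with the same zeros.
The section $\sigma^0_\varphi$ comes from the system $g_r(u)=\int\varphi\,s_u$.
This proves the ``if'' statement.

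Conversely, assume that some $j$-system has no zero.
The space $B$ is a retract of a compact connected polyhedron.
We may pull back the bundle and the system along the retraction, and restrict the resulting functions afterwards.
So we may assume that $B$ is a finite complex.

Choose $p$ with $\kappa(p)-p-2\geq\dim B$, and then choose $a$ large in terms of $p$.
As before, we may take the maps $g_r$ to be fibrewise polynomial of bounded degree.
Let $\FF\supseteq\FF_a$ be the space of sections defined by all polynomial systems on $\R^n$ up to a sufficiently large degree.

The restriction of a section in $\FF$ to $p$ points is determined by the values of the $g_r$ on the inequivalent subframes of these points.
By Lemma \ref{lem:indep}, polynomials of degree at most $a$ realise any such values.
So Lemma \ref{lem:compare} applies, and the pair $(\FF^\circ,\FF^\circ_a)$ is $(\dim B)$-connected.
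As in the previous proof, we obtain $\psi$ without an orthogonal equipartition.

Finally, the $j+1$ functions $1,\psi_1,\dots,\psi_j$ have no equipartition at all, by (F2).
(A similar device for forcing orthogonality appears in \cite{Sim}.) \qed

%------------------------------------------------------------
\section{Proofs of Theorems \ref{th:critical}, \ref{th:optimal} and Corollary \ref{cor:least}}\label{sec:sharp}
%------------------------------------------------------------

In this section $\eps=1$ and $j\geq2$.
The primary obstruction is
\[
\theta(E):=\int_{\bar Y/B}\e(W_1)\in H^{c_1}(B).
\]
By \eqref{eq:integral}, $\theta(E)\neq0$ implies $e_k^j/\delta_k\notin\II_k(E)$.
The map $(\pi\omega)^*$ is injective.
So, by Lemma \ref{lem:gysin}, $\pi_!\e(W_1)$ is the symmetric polynomial
\[
\Theta:=e_k^j/\delta_k^2
\]
evaluated on the Stiefel--Whitney roots of the tautological bundle over $G$.

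\subsection{Proof of Theorem \ref{th:critical}}
In view of Theorem \ref{th:main}, it remains to show that $e_k^j/\delta_k\in\II_k(E)$ implies $(j,k)\notin\Delta_+(E)$.
Since $m_1\geq3$, Theorem \ref{th:meta} applies.
It is therefore enough to deduce from $\theta(E)=0$ that $W_1$ has a section without zeros.

The space $\bar Y$ has the homotopy type of a complex of dimension at most $c_1+f$, the rank of $W_1$.
So the only obstruction is the Euler class with coefficients in the orientation system $\tilde\Z$ of $W_1$.
By the Serre spectral sequence it lies in
\[
H^{c_1+f}(\bar Y;\tilde\Z)\cong H^{c_1}\big(B;H^f(\bar Y_0;\tilde\Z)\big).
\]
We claim that $W_1\oplus T\bar Y_0$ is not orientable over the closed connected manifold $\bar Y_0$.
Granting this, Poincar\'e duality shows that reduction mod $2$ is an isomorphism $H^f(\bar Y_0;\tilde\Z)\to H^f(\bar Y_0)=\F_2$.
The obstruction is then identified with $\theta(E)$, and we are done.

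To prove the claim, rotate the first two vectors of a frame through a right angle in their plane.
This gives a loop in $\bar Y_0$, closed up by the element $(u_1,u_2)\mapsto(u_2,-u_1)$ of $\Gamma$.
The loop is the track of an isotopy of $V_k(\R^n)$ ending at that element, so $T\bar Y_0$ is orientable along it.
The element acts by $-1$ on the basis vectors of $U$ with $I\supseteq\{1,2\}$.
It rotates in pairs those for which $I$ contains exactly one of $1$ and $2$, and it fixes the others.
Its determinant is thus $(-1)^{2^{k-2}}$ on $U$ and $-1$ on $N$.
On $W_1$ the determinant is $(-1)^{1+2^{k-2}j}$, which is $-1$ if $k\geq3$ or $j$ is even.

If $k=2$ and $n$ is odd, use $(u_1,u_2)\mapsto(u_1,-u_2)$ instead.
This map is antipodal on the fibres $S^{n-2}$ of the connected orientable manifold $V_2(\R^n)\to S^{n-1}$, so it preserves orientation.
Its determinant is $1$ on $U$ and $-1$ on $N$, and hence $-1$ on $W_1$. \qed

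\subsection{Proof of Corollary \ref{cor:least}}
If $\dim B<c_1$, then $W_1$ has a section without zeros for reasons of dimension.
So $(j,k)\notin\Delta_S(E)$ by Theorem \ref{th:meta}.

For an example in dimension $c_1$, note that $\Theta':=\Theta/(x_1\cdots x_k)^{n-k}$ is a polynomial, since $n-k\leq j$.
Its lexicographically leading monomial is $x_1^{b_1}\cdots x_k^{b_k}$, where
\[
b_r=2^{k-r}j-2(k-r)-(n-k),\qquad b_1+\dots+b_k=c_1 .
\]
Let $E=H_1\oplus\dots\oplus H_k\oplus\underline{\R}^{n-k}$ over $\RP{b_1}\times\dots\times\RP{b_k}$, where the $H_r$ are the Hopf bundles.
The projection of a $k$-plane to $\R^{n-k}$ defines a section over $G$ of a bundle with Euler class $(x_1\cdots x_k)^{n-k}$.
This section vanishes transversely, and exactly at the planes $H_1\oplus\dots\oplus H_k$.
Hence
\[
\theta(E)=\Theta'\big(w_1(H_1),\dots,w_1(H_k)\big)\neq0,
\]
and $(j,k)\in\Delta_S(E)$.

Finally, if $e_k^j\notin\II_k(E)$, then $e_k^j/\delta_k$ is non-zero on $Y$ by \eqref{eq:incl}.
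This class is pulled back from $G$.
Therefore $(2^k-1)j-\binom k2\leq\dim B+k(n-k)$, that is, $\dim B\geq c_1+\binom k2$. \qed

\subsection{Proof of Theorem \ref{th:optimal}}
By \eqref{eq:integral} it suffices to find a universal class $\alpha$ with
\begin{equation}\label{eq:goal}
P=\int_{\bar Y/B}\alpha\cdot\e(W_1).
\end{equation}

\medskip\noindent
{\bf (1)}
Assume that $c_1\geq3$ and $q:=\deg P\leq\kappa(1)-2$.
Let $E$ be the tautological bundle over $B=\Gr_n(\R^L)$, with $L$ so large that the cohomology of $B$ and $\bar Y$ is universal in degrees up to $q$.
For large $a$, let $\mathbf F\to B$ be the associated vector bundle with fibre $\FF_a$.
Let $\nu$ be the dimension of its total space, and let $\mathbf\Sigma\subseteq\mathbf F$ be the subbundle with fibre $\Sigma(\FF_a)$.

Over $\mathbf F-\mathbf\Sigma$ the pullback of $E$ carries tautological functions $\psi$ for which $\sigma^1_\psi$ has no zero.
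By Lemma \ref{lem:perturb} and the hypothesis on $P$, the class $P$ vanishes on every compact subpolyhedron of $\mathbf F-\mathbf\Sigma$.
Since the coefficients form a field, it vanishes on $\mathbf F-\mathbf\Sigma$.
So the Poincar\'e dual of $P\in H^q(\mathbf F)$ comes from the Borel--Moore homology of $\mathbf\Sigma$ in degree $\nu-q$.

The pairs $(\sigma,y)$ with $\sigma(y)=0$ form a vector bundle $\tilde{\mathbf\Sigma}$ over $\bar Y$.
It is the kernel of the surjective evaluation map $\mathbf F\times_B\bar Y\to W_1$.
The projection $\tilde{\mathbf\Sigma}\to\mathbf\Sigma$ is proper.
As in \eqref{eq:bad} with $p=1$, it is a homeomorphism after we remove closed subsets of dimension at most $\nu-\kappa(1)$ from both spaces.
It therefore induces an isomorphism of Borel--Moore homology in degrees at least $\nu-\kappa(1)+2$, and in particular in degree $\nu-q$.

Thus $P$ is the Gysin image of a class $\alpha\in H^*(\tilde{\mathbf\Sigma})\cong H^*(\bar Y)$.
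Factoring this Gysin map through $\mathbf F\times_B\bar Y$ gives \eqref{eq:goal}.

\medskip\noindent
{\bf (2)}
Assume that $n=k$, so that $G=B$ and $\theta=\Theta$.
Regard $P$ as a symmetric polynomial in $x_1,\dots,x_k$.
We show that $\Theta$ divides $P$; then $\alpha=P/\Theta$ satisfies \eqref{eq:goal}.

Fix $I\neq\emptyset$, and let $q$ be the multiplicity of $x_I:=\sum_{r\in I}x_r$ in $\Theta$.
Thus $q=j-2$ if $|I|=2$, and $q=j$ otherwise.
We have to prove that $x_I^q$ divides $P$, and may assume that $q\geq1$.

Let $B=\RP{q-1}\times(\RP{L})^{k-1}$ with $L\geq\deg P$.
Complete $x_I$ to a basis of the linear forms, and match this basis with the Hopf bundles of the $k$ factors.
This gives line bundles $H_1,\dots,H_k$ such that $H_I:=\bigotimes_{r\in I}H_r$ is the Hopf bundle of the first factor.
For $E=H_1\oplus\dots\oplus H_k$ we have $P(E)=0$ only if $x_I^q$ divides $P$.
So it suffices to show that $(j,k)\notin\Delta_S(E)$.

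Let $(\zeta_1,\dots,\zeta_q)$ be a section of $H_I^{\oplus q}$ without zeros.
For $z=(z_1,\dots,z_k)\in S(E_b)$ put
\[
Q(z)=\sum_r r\,|z_r|^2,\qquad
\chi(z)=\Big(\big\langle\zeta_i(b),\textstyle\bigotimes_{r\in I}z_r\big\rangle\Big)_{1\leq i\leq q}.
\]
Place $\chi$ in the last $q$ coordinates of $\R^j$, and let $\psi=(0,Q,0,\dots,0)+\lambda\chi$ with $\lambda>0$.

On an orthonormal frame $u$, parity shows that $F_J(Q;u)=0$ for $|J|\neq0,2$.
It also shows that $F_{\{r,s\}}(Q;u)$ is a fixed non-zero multiple of the bilinear form $Q(u_r,u_s)$.
The eigenvalues of $Q$ are distinct.
So, as $\lambda\to0$, any zeros of $\sigma^1_\psi$ must approach the coordinate frames.

The last $q$ coordinates of $F_I(\psi;u)$ are components of $\sigma^1_\psi$, and they equal $\lambda F_I(\chi;u)$.
At a coordinate frame, $F_I(\chi;u)$ is a non-zero multiple of $(\zeta_i(b))_i$.
Hence $\sigma^1_\psi$ has no zero for small $\lambda$, and Lemma \ref{lem:perturb} completes the proof. \qed

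%------------------------------------------------------------
\section{Concluding remarks: Bases of large dimension}\label{sec:remarks}
%------------------------------------------------------------

The bound on $\dim B$ in Theorem \ref{th:critical} cannot be dropped, even if the criterion is replaced by another one in terms of Stiefel--Whitney classes.
The following example uses a standard $K$-theory argument, as in Stolz's work on the level of projective spaces \cite{Sto}.

\begin{example}\label{ex:complex}
Let $h\geq2$, and let $E$ be the complex Hopf line bundle over $\mathbb C\mathrm P^{4h}$, so that $S(E)=S^{8h+1}$.
Restrict the test map of $2h$ functions to the frames $(u,iu)$.
It is equivariant for $u\mapsto iu$.
It thus defines a section of $\xi^{\oplus2h}\oplus(\xi^2)^{\oplus h}$ over the lens space $S^{8h+1}/(\Z/4)$, where $\xi$ is the complex line bundle of the standard character.

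The ring $K^0$ of this lens space is $\Z[\xi]/(\xi^4-1,(1-\xi)^{4h+1})$.
Sending $\xi$ to $i$ maps the Euler class $(1-\xi)^{2h}(1-\xi^2)^h$ to a unit multiple of $(1-i)^{4h}$, which is non-zero in $\Z[i]/(1-i)^{4h+1}$.
Hence $(2h,2)\in\Delta_S^\perp(E)$.

Now pull $E$ back along $\RP{8h+1}\to\mathbb C\mathrm P^{4h}$.
This map is injective in mod $2$ cohomology, so the Stiefel--Whitney classes of the pullback $E'=H\otimes\mathbb C$ satisfy exactly the same relations as those of $E$.
The functions $1$, $\operatorname{Re}z^2$ and $\operatorname{Im}z^2$ are well defined on $S(E')$.
The first is equiparted only by orthogonal lines, and on such lines $F_{\{1,2\}}(z^2)\neq0$.
So $(3,2)\notin\Delta_S(E')$.
\end{example}

Our results fall short of a complete description of $\Delta_S(E)$ in the following respects.
\begin{itemize}
\item[--] Theorems \ref{th:critical}, \ref{th:meta} and \ref{th:all} need $c_\eps\geq3$. They say nothing about the values of $\Delta(j,k)$, for which the relevant range is $c_1\leq0$.
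\item[--] For $k=2$ with $j$ odd and $n$ even, we have not shown that the mod $2$ criterion is necessary in the critical dimension. Theorem \ref{th:meta} still describes $\Delta_+(E)$ there.
\item[--] Over bases of arbitrary dimension, Theorem \ref{th:all} is exact for orthogonal hyperplanes, but leaves an ambiguity of one function for arbitrary hyperplanes.
\end{itemize}

\end{document}
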